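\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\bL}{\mathbb L}
\newcommand{\cT}{\mathcal T}
\newcommand{\ind}{\mathbf 1}
\newcommand{\hr}{\hat\rho}
\newcommand{\uL}{\underline L}
\newcommand{\oL}{\overline L}
\newcommand{\uD}{\underline\Delta}

\title{Exact budget asymptotics for Jordan centrality\\ in growing random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grow a tree by joining each new vertex to an old vertex $v$ with probability proportional to $f(\deg v)$. Let $K_\Psi(\eps)$ be the number of vertices of best Jordan centrality needed to capture the root with probability $1-\eps$. Banerjee and Bhamidi gave polynomial upper and lower bounds on this budget, with exponents that differ in general. Under their hypotheses we prove that $K_\Psi(\eps)\sim C_f\,\eps^{-\lambda/f(1)}$, where $\lambda$ is the Malthusian rate, and we identify $C_f$. We then examine the hypotheses. Their condition $\limsup f(k)/k<\lambda$ can be replaced by a moment condition that is necessary and sufficient for this formula and is automatic for nondecreasing $f$. If $f(k)/k$ has a finite limit, we obtain exact asymptotics with no further hypothesis, even when no Malthusian rate exists; the budget then need not be a pure power. In all these cases the ranking is persistent. Finally, a linear growth bound alone is not enough: for some nondecreasing $f$ with $1\le f(k)\le5k$, no finite budget works for small $\eps$.
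\end{abstract}

\section{Introduction}

\subsection{Motivation}
Network archaeology asks what the present shape of a network reveals about its past. Its basic problem, formulated by Bubeck, Devroye and Lugosi \cite{BDL}, is to produce a short list of vertices containing the first vertex of a growing random tree. A simple method ranks the vertices by how evenly they split the tree. Banerjee and Bhamidi \cite{BB} showed that this method works for a broad class of attachment rules, with a list whose length is polynomial in the inverse error probability. Their upper and lower bounds have the same exponent for uniform and affine attachment, but not in general. We find the length of the list to first order, and examine which hypotheses are needed.

\subsection{Model definition}
Fix $f:\{1,2,\dots\}\to(0,\infty)$. The tree $\cT_f(2)$ is an edge joining the root $v_1$ to $v_2$. The tree $\cT_f(n+1)$ is formed by joining a new vertex to a vertex $v$ of $\cT_f(n)$, chosen with probability proportional to $f(\deg v)$. The standard examples are uniform attachment $f\equiv1$, affine attachment $f(k)=k+a$, and sublinear attachment $f(k)=k^\gamma$ with $0<\gamma<1$.

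\subsection{Root finding algorithms and persistence}
The \emph{Jordan centrality} $\Psi(v)$ is the size of the largest component left when $v$ is deleted. Order the vertices of $\cT_f(n)$ by increasing $\Psi$, breaking ties uniformly at random, and let $R_n$ be the position of $v_1$. The \emph{budget} of \cite{BB} and its version for all times at once are
\[
K_\Psi(\eps)=\inf\Big\{K:\limsup_{n\to\infty}\pr(R_n>K)\le\eps\Big\},\qquad
K^*_\Psi(\eps)=\inf\Big\{K:\pr\big(\sup_nR_n>K\big)\le\eps\Big\}.
\]
The process is \emph{$(\Psi,K)$ persistent} if, almost surely, the ordered list of the top $K$ vertices is eventually constant.

\subsection{Informal description of our aims and results}
Put
\begin{equation}\label{eq:rho}
w_k(\theta)=\prod_{i=1}^k\frac{f(i)}{\theta+f(i)},\qquad \hr(\theta)=\sum_{k\ge1}w_k(\theta),\qquad \lambda=\inf\{\theta>0:\hr(\theta)\le1\}\in(0,\infty].
\end{equation}
When $\hr(\lambda)=1$, the number $\lambda$ is called the Malthusian rate. The hypotheses of \cite{BB} are:
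\begin{enumerate}[(H1)]
\item $f_*:=\inf f>0$ and $f(k)=O(k)$;
\item $1<\hr(\theta)<\infty$ for some $\theta$;
\item $\limsup_k f(k)/k<\lambda$.
\end{enumerate}
Under these, if $f(k)\le Ak+B$ with $A>0$ and $B\ge0$, Theorems 3.1 and 3.2 of \cite{BB} give
\begin{equation}\label{eq:BB}
c\,\eps^{-f_*/f(1)}\le K_\Psi(\eps)\le C\,\eps^{-(2A+B)/f_*}\exp\sqrt{C\log(1/\eps)},
\end{equation}
with refinements when $f$ is bounded or has an affine lower bound. We have three aims.
\begin{enumerate}[(a)]
\item \textbf{The exact budget.} Under (H1)--(H3) we replace \eqref{eq:BB} by $K_\Psi(\eps)\sim C_f\,\eps^{-\lambda/f(1)}$. A constant multiple of this budget keeps the root in the list at all times.
\item \textbf{Fewer hypotheses.} Without (H3), we characterize the $f$ for which this formula holds. When $f(k)/k$ has a finite limit, we obtain exact asymptotics without (H2) and (H3). Persistence holds in both settings.
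\item \textbf{Obstructions.} Without (H3) the exponent can change. Under (H1) alone the method can fail altogether, even for monotone $f$.
\end{enumerate}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} introduces our assumption and the continuous time embedding. Section~\ref{sec:main} states the results and Section~\ref{sec:disc} discusses them. Sections~\ref{sec:bp}--\ref{sec:pers} contain the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mathematical notation}
The letters $c,C$ denote positive finite constants, which may depend on $f$ and other fixed parameters and may change between lines. We write $a\sim b$ if $a/b\to1$, and $a\asymp b$ if $a/b$ stays bounded away from $0$ and $\infty$. The norm of $\bL^p$ is $\|\cdot\|_p$, and $x^+=\max(x,0)$.

\subsection{Assumptions on attachment functions}
If $\lambda<\infty$, then $\hr(\lambda)\le1$ and $\hr(q)<1$ for every $q>\lambda$. In this case we set
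\[\alpha=f(1)/\lambda .\]

\begin{ass}\label{ass}
We have $\lambda<\infty$, and one of the following holds:
\begin{enumerate}[\upshape(A)]
\item $\hr(\lambda)=1$ and $w_k(\lambda)=O(k^{-1-\delta})$ for some $\delta>0$;
\item $f(k)/k\to\lambda$.
\end{enumerate}
\end{ass}

Case (B) allows $\hr(\lambda)<1$, when no Malthusian rate exists. Let $E_1,E_2,\dots$ be independent exponential variables with rates $f(1),f(2),\dots$, and put
\[\sigma_k=E_1+\dots+E_k,\qquad Y=\sum_{k\ge1}e^{-\lambda\sigma_k}.\]
Then $\E e^{-\theta\sigma_k}=w_k(\theta)$.

\begin{lemma}\label{lem:ass}
\begin{enumerate}[\upshape(a)]
\item {\upshape(H1)} and {\upshape(H2)} imply {\upshape(A)}.
\item {\upshape(H3)} implies {\upshape(A)}, and implies that $Y$ has moments of all orders.
\item If $f(k)/k$ has a finite limit, then {\upshape(H3)} or {\upshape(B)} holds.
\item Under {\upshape(A)}, there is $p>1$ with $\E Y^p<\infty$ and $\hr(\lambda/p)<\infty$.
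\item Always $\lambda\ge\inf f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\theta$ as in (H2). By continuity, $\theta<\lambda<\infty$ and $\hr(\lambda)=1$. The sequence $w_k(\theta)$ is decreasing and summable, hence $O(1/k)$. Moreover
\[\frac{w_k(\lambda)}{w_k(\theta)}\le\prod_{i\le k}\Big(1-\frac{\lambda-\theta}{Ci+\lambda}\Big)=O(k^{-\delta}).\]
(b) If $\limsup f(k)/k<c<\lambda$, then $w_k(\theta)=O(k^{-\theta/c})$ for every $\theta$. This gives (A). It also gives $\|Y\|_p\le\sum_kw_k(p\lambda)^{1/p}<\infty$ for all $p\ge1$.

(c) A limit of $0$ gives (H3). If the limit is $c>0$, then $w_k(\theta)=k^{-\theta/c+o(1)}$, so $\lambda\ge c$.

(d) By the inequalities of Minkowski and Jensen, both $\|Y\|_p$ and $\hr(\lambda/p)$ are at most $\sum_kw_k(\lambda)^{1/p}$. Take $p<1+\delta$.

(e) We have $\hr(\theta)\ge(\inf f)/\theta$.
\end{proof}

\subsection{Branching processes}\label{sec:embed}
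Individuals are finite words $u$ in the positive integers, and $|u|$ is the generation of $u$. Each individual has an independent copy of the \emph{clocks} $(E_k)$. Birth times are $b_\varnothing=0$ and $b_{uk}=b_u+\sigma_k^{(u)}$. Define
\[
\xi(t)=\#\{k:\sigma_k\le t\},\quad \mu(t)=\E\xi(t),\quad Z(t)=\#\{u:b_u\le t\},\quad m(t)=\E Z(t).
\]
These vanish for $t<0$, and we also regard $\mu$ and $m$ as measures. The \emph{family} of $u$ consists of $u$ and its descendants. For a functional $X$ of the process, $X^{(u)}$ denotes the same functional of the family of $u$, with time measured from $b_u$. By independence,
\begin{equation}\label{eq:gen}
\E\sum_{|u|=n}e^{-\theta b_u}=\hr(\theta)^n .
\end{equation}
So if $\lambda<\infty$, then $m$ is finite. It is continuous and strictly increasing on $[0,\infty)$ with $m(0)=1$, and has an inverse $m^{-1}:[1,\infty)\to[0,\infty)$.

Start one copy of this process from $v_2$ and an independent copy from $v_1$, and join $v_1$ to $v_2$. Primes will mark quantities of the copy started from $v_1$. The resulting tree, observed when it has $n=2,3,\dots$ vertices, has the law of $(\cT_f(n))_{n\ge2}$. This is the Athreya--Karlin embedding, as used in \cite{RTV,BB}. It is valid for every $f$, since it only uses the process before any explosion.

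\section{Main Results}\label{sec:main}

\subsection{Bounds for root finding algorithms and persistence}
Under Assumption~\ref{ass}, the limit $W=\lim_{t\to\infty}Z(t)/m(t)$ exists, and so does $c_0=\lim_{x\downarrow0}x^{-\alpha}\pr(W<x)\in(0,\infty)$; see Section~\ref{sec:bplim}. Define
\[\kappa=c_0\,\E W^\alpha\in(0,\infty].\]

\begin{theorem}[Exact budget]\label{thm:main}
Suppose Assumption~\ref{ass} holds.
\begin{enumerate}[\upshape(a)]
\item Almost surely $R_n$ converges to a finite limit $R$, and
\[\lim_{K\to\infty}e^{f(1)m^{-1}(K)}\,\pr(R>K)=\kappa .\]
\item We have $\kappa<\infty$ if and only if $\E Y^\alpha<\infty$. This holds in case {\upshape(B)}, under {\upshape(H3)}, and whenever $f(1)=\inf f$.
\item If $\kappa<\infty$, then as $\eps\to0$,
\[K_\Psi(\eps)\sim\kappa^{\lambda/f(1)}\;m\Big(\frac{\log(1/\eps)}{f(1)}\Big),\qquad K^*_\Psi(\eps)\asymp K_\Psi(\eps).\]
In case {\upshape(A)} the first relation reads
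\begin{equation}\label{eq:power}
K_\Psi(\eps)\sim\frac1{\lambda|\hr'(\lambda)|}\Big(\frac\kappa\eps\Big)^{\lambda/f(1)}.
\end{equation}
\item If $\kappa=\infty$, then $\eps^{\lambda/f(1)}K_\Psi(\eps)\to\infty$. Still, $K_\Psi^*(\eps)=O(\eps^{-1/p})$ for every $p>1$ with $\E Y^p<\infty$, and such $p$ exist.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:ass}, formula \eqref{eq:power} holds for every $f$ treated in \cite{BB}, and for every nondecreasing $f$ satisfying (H1) and (H2). The next bound needs no hypothesis.

\begin{theorem}[Budget necessary bound]\label{thm:lower}
For every $f$ and every $K\ge1$,
\[\liminf_{n\to\infty}\pr(R_n>K)\ge\tfrac12\,w_{2K}(f(1)).\]
\end{theorem}

\begin{corollary}[Special cases]\label{cor}
As $\eps\to0$, the following hold.
\begin{enumerate}[\upshape(a)]
\item \textbf{Uniform attachment:} $K_\Psi(\eps)\sim1/\eps$.
\item \textbf{Affine attachment} with $a>-1$: here $\alpha=(1+a)/(2+a)$ and
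\[K_\Psi(\eps)\sim\alpha\Big(\frac{\Gamma(2\alpha)}{\Gamma(\alpha)\Gamma(\alpha+1)\,\eps}\Big)^{1/\alpha}.\]
For $f(k)=k$ this is $2/(\pi^2\eps^2)$.
\item \textbf{Sublinear attachment} $f(k)=k^\gamma$: $K_\Psi(\eps)\sim C\eps^{-\lambda}$, where $1<\lambda<2^\gamma$.
\item \textbf{No Malthusian rate:} let $f(k)=k(1-b/\log k)$ for large $k$, with $b>1$, and let $f(1)$ be so small that $\hr(1)<1$. Then $K_\Psi(\eps)\asymp\eps^{-1/f(1)}(\log(1/\eps))^{-b}$.
\item \textbf{Regular growth:} if $f(k)/k$ has a limit in $[0,\infty]$, then
\[\frac{\log K_\Psi(\eps)}{\log(1/\eps)}\to\frac\lambda{f(1)},\]
and $\lambda$ is finite exactly when that limit is finite.
\end{enumerate}
\end{corollary}

\begin{rem}
In (c), the best exponents available from \eqref{eq:BB} are $1$ and $2^\gamma$. Thus neither bound there is sharp.
\end{rem}

One might expect the exponent $\lambda/f(1)$ for every $f$ of at most linear growth. This is false in two ways.

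\begin{theorem}[Counterexamples]\label{thm:counter}
\begin{enumerate}[\upshape(a)]
\item There is an $f$ satisfying {\upshape(H1)} and {\upshape(H2)} for which
\[\limsup_{\eps\to0}\frac{\log K_\Psi(\eps)}{\log(1/\eps)}>\frac\lambda{f(1)}.\]
\item There is a nondecreasing $f$ with $1\le f(k)\le5k$ for which $K_\Psi(\eps)=\infty$ for all small $\eps$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Persistence]\label{thm:pers}
Under Assumption~\ref{ass}, the process is $(\Psi,K)$ persistent for every $K$.
\end{theorem}

Only Theorem~\ref{thm:lower} and its consequences use the rule for breaking ties.

\subsection{Branching process limits}\label{sec:bplim}
Write $Z^*=\sup_{t\ge0}Z(t)/m(t)$.

\begin{theorem}[Growth]\label{thm:growth}
Suppose Assumption~\ref{ass} holds.
\begin{enumerate}[\upshape(a)]
\item For every real $x$, $m(t+x)/m(t)\to e^{\lambda x}$ as $t\to\infty$. In case {\upshape(A)}, $e^{-\lambda t}m(t)\to1/(\lambda|\hr'(\lambda)|)$.
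\item Almost surely $Z(t)/m(t)\to W\in(0,\infty)$, and $\E W=1$.
\item For $p>1$, the conditions $Z^*\in\bL^p$, $W\in\bL^p$ and $Y\in\bL^p$ are equivalent. In case {\upshape(B)} they hold for all $p$.
\end{enumerate}
\end{theorem}

It is convenient to measure fluctuations in time rather than in size. Define the \emph{lag} $L(t)=t-m^{-1}(Z(t))$ for $t\ge0$. By Theorem~\ref{thm:growth}, $L(t)\to L:=-\lambda^{-1}\log W$. Hence
\[\uL=\inf_{t\ge0}L(t)\le0\le\oL=\sup_{t\ge0}L(t)\]
are finite almost surely.

\begin{theorem}[Tail of the lag]\label{thm:lag}
Under Assumption~\ref{ass}, $L$ has no atoms, $\pr(\oL>y)\le Ce^{-f(1)y}$ for all $y$, and $e^{f(1)y}\pr(L>y)\to c_0\in(0,\infty)$ as $y\to\infty$.
\end{theorem}

\section{Discussion}\label{sec:disc}

\subsection{Related work}
Bubeck, Devroye and Lugosi \cite{BDL} analyzed Jordan centrality for $f\equiv1$ and $f(k)=k$. Jog and Loh \cite{JL1,JL2} studied its persistence, and used branching processes to prove that the budget is finite under sublinear attachment. The closest work is \cite{BB}, whose setting we follow and which proves Theorem~\ref{thm:pers} under (H1)--(H3). For uniform attachment, Coll Josifov, Devroye and Lugosi \cite{CDL} recently obtained the order $1/\eps$ and the convergence of $R_n$. Corollary~\ref{cor}(a) adds the constant.

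Jordan centrality need not be the best method. The optimal budget is $\exp(\Theta(\sqrt{\log(1/\eps)}))$ for $f\equiv1$ \cite{BDL,AFKLT}, and $\eps^{-1+o(1)}$ for $f(k)=k$ \cite{BDL,Eve}. Our lower bounds concern Jordan centrality only.

\subsection{Other centrality measures}
For degree centrality, Banerjee and Huang \cite{BH} obtained the budget $\eps^{-\lambda/f_*+o(1)}$, assuming (H1)--(H3) and $\sum_kf(k)^{-2}<\infty$. Where their theorem applies and $f$ is nondecreasing, the two measures therefore have the same exponent. Iyer \cite{Iyer} showed that $\sum_kf(k)^{-2}<\infty$ alone does not make the vertex of maximal degree persistent. Theorem~\ref{thm:counter}(b) is a different failure, also caused by irregular attachment.

\subsection{Remaining questions}
We do not determine the order of the budget when $\kappa=\infty$. Nor do we characterize the irregular functions, outside Assumption~\ref{ass}, that have a finite budget.

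\subsection{Proof outline}
The family of $u$ eventually grows like $m(t-b_u-L^{(u)})$. So the root is beaten by the descendants $u$ of $v_2$ with $b_u+L^{(u)}<L'$, and the other competitors turn out to be negligible. A law of large numbers, with a maximal inequality, shows that about $Wm(y)$ individuals have $b_u+L^{(u)}\le y$. A large lag $L'$ is caused by the root waiting a long time for its first child, which costs $e^{-f(1)y}$. These two facts give Theorem~\ref{thm:main}.

Several ingredients are borrowed. The comparison of centralities through subtree sizes is from \cite{JL1}. Counting individuals by a property of their families is the method of random characteristics \cite{Nerman}. Left tails of limits such as $W$ are studied through distributional recursions in \cite{Liu,BH}. Theorem~\ref{thm:lower} refines the argument of \cite{BDL,BB} in which the root remains a leaf. Theorem~\ref{thm:counter}(b) uses the tightness argument of Dekking and Host \cite{DH}.

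\section{Proofs: Branching process asymptotics}\label{sec:bp}

\subsection{Branching process preliminaries}
We use four published results.
\begin{enumerate}[(F1)]
\item (Nerman \cite{Nerman}.) Suppose $\hr(\lambda)=1$, $\hr(\theta)<\infty$ for some $\theta<\lambda$, and $\E Y\log^+Y<\infty$. Then $e^{-\lambda t}m(t)\to1/(\lambda|\hr'(\lambda)|)$, and $Z(t)/m(t)$ converges almost surely to a limit of mean one.
\item (\cite[Proposition 1.1]{AIPR}.) Suppose $\hr(\lambda)=1$ and $p>1$. The limit of the martingale $\sum_{|u|=n}e^{-\lambda b_u}$ has a finite nonzero $p$th moment if and only if $\E Y^p<\infty$ and $\hr(p\lambda)<1$.
\item (Deny \cite{Deny}; see also \cite{LR}.) Let $\nu$ be a finite measure with a positive density on $(0,\infty)$. A continuous $H:\mathbb R\to[0,\infty)$ with $H=H*\nu$ is either zero or of the form $ce^{\gamma x}$, with $\int e^{-\gamma s}\nu(ds)=1$.
\item (Burkholder--Rosenthal \cite{Burk}.) For martingale differences $X_i$ and $p>1$,
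\[\E\Big|\sum_iX_i\Big|^p\le C_p\sum_i\E|X_i|^p+C_p\,\ind\{p>2\}\,\E\Big(\sum_i\E[X_i^2\mid\mathcal F_{i-1}]\Big)^{p/2}.\]
\end{enumerate}
If $\lambda<\infty$, we can list all individuals in order of birth. The clocks of each individual are then independent of those of the earlier ones, and the earlier clocks determine its birth time. We call the associated filtration the \emph{birth order filtration}.

The ratio limit in Theorem~\ref{thm:growth}(a) implies, for $0<\theta<\lambda<q$,
\begin{equation}\label{eq:potter}
ce^{\theta x}\le\frac{m(t+x)}{m(t)}\le Ce^{qx}\quad(t,x\ge0),\qquad
\frac{m(t-z)}{m(t)}\le C(e^{-\theta z}+e^{-qz})\quad(t\ge0,\ z\in\mathbb R).
\end{equation}
In case (A) we may also take $\theta=\lambda$. Given that limit and the convergence $Z(t)/m(t)\to W$, we have
\begin{equation}\label{eq:anti}
W\ge\sum_{u\in I}e^{-\lambda b_u}W^{(u)}
\end{equation}
whenever no member of $I$ is an ancestor of another. Taking for $I$ the first two children gives $\pr(W=0)\le\pr(W=0)^2$. Thus $\E W=1$ implies $W>0$ almost surely.

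\subsection{Proof of Theorem~\ref{thm:growth} in case (A)}
Parts (a) and (b) follow from (F1) and Lemma~\ref{lem:ass}(d). If $I$ is generation $n$, both sides of \eqref{eq:anti} have mean one, so they are equal. Conditioning on the clocks of the earlier generations identifies $W$ with the limit in (F2). As $\hr(p\lambda)<1$ for $p>1$, we have $W\in\bL^p$ if and only if $Y\in\bL^p$.

At time $t$, at least half of the individuals have at most one child. Apply \eqref{eq:anti} to the next children of these individuals. If $\mathcal F_t$ is the history up to time $t$, this gives
\[\E[W\mid\mathcal F_t]\ge\frac12\min_{i=1,2}\frac{f(i)}{\lambda+f(i)}\;e^{-\lambda t}Z(t).\]
Doob's inequality yields $\|Z^*\|_p\le C\|W\|_p$. Since $W\le Z^*$, part (c) follows. \qed

\subsection{Proof of Theorem~\ref{thm:growth} in case (B)}
Here $f(k)\asymp k$.

\medskip\noindent\textbf{Step 1: a single individual.}
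Let $a_k=\E\sigma_k\sim\lambda^{-1}\log k$ and $\Delta_k=\sigma_k-a_k$. The martingale $\Delta_k$ converges to a limit $\Delta_\infty$, and $\E(\Delta_\infty-\Delta_k)^2\le C/k$. For $r>0$ we have $\E e^{-r\Delta_k}\le\exp\big(\frac{r^2}2\sum_if(i)^{-2}\big)$. By Doob's inequality, $\uD=\inf_k\Delta_k$ satisfies $\E e^{-r\uD}<\infty$ for every $r>0$. Jensen's inequality gives $\sum_ke^{-\lambda a_k}\le\hr(\lambda)\le1$. So $Y\le e^{-\lambda\uD}$ has all moments.

Let $d(t)=\#\{k:a_k\le t\}$. Since $a_{\lfloor yk\rfloor}-a_k\to\lambda^{-1}\log y$, we have $d(t+x)/d(t)\to e^{\lambda x}$. Hence $\xi(t)/d(t)\to e^{-\lambda\Delta_\infty}$ almost surely. Also $\xi(t)\le d(t-\uD)\le Cd(t)(1+e^{-2\lambda\uD})$ for $t\ge a_1$. By dominated convergence,
\begin{equation}\label{eq:mu}
d(t)/\mu(t)\to c_1\in(0,\infty),\qquad \mu(t+x)/\mu(t)\to e^{\lambda x}.
\end{equation}

\noindent\textbf{Step 2: the ratio limit.}
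The total birth rate is comparable to $Z(t)$, so $dm/dt\asymp m$. Every sequence of times tending to infinity therefore has a subsequence $t_j$ along which $m(t_j+x)/m(t_j)\to h(x)$ locally uniformly. The limit $h$ is continuous and increasing, with $h(0)=1$ and $h(-\infty)=0$. Consider the renewal equation
\begin{equation}\label{eq:renew}
m(t)=1+\int_{[0,t]}\mu(t-r)\,m(dr)
\end{equation}
at $t=t_j+x$. Divide by $m(t_j)$ and split the integral at $r=t_j-T$. The part $r>t_j-T$ tends to $\int_{-T}^x\mu(x-r)h(dr)$. So the other part also has a limit $\beta_T(x)\ge0$. By \eqref{eq:mu}, $\beta_T(x)=(e^{\lambda x}+o(1))\beta_T(0)$ as $T\to\infty$. Letting $T\to\infty$ and using Fubini's theorem, we obtain
\[h(x)=\int_0^\infty h(x-s)\mu(ds)+\beta e^{\lambda x}\]
for a constant $\beta\ge0$.

Put $H(x)=e^{-\lambda x}h(x)$ and $\nu(ds)=e^{-\lambda s}\mu(ds)$. Iteration gives $H=\beta\sum_{i<n}\hr(\lambda)^i+H*\nu^{*n}$. Thus $H*\nu^{*n}$ decreases to a function $H_\infty\ge0$, which differs from $H$ by a constant and satisfies $H_\infty=H_\infty*\nu$. The equation $\hr(\lambda+\gamma)=1$ has no solution $\gamma\ne0$. By (F3), $H$ is constant. Hence $h(x)=e^{\lambda x}$, which proves (a).

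We also need that
\begin{equation}\label{eq:G}
G(t)/m(t)\text{ is bounded on $[0,\infty)$ and converges, where }G(t)=\sum_km(t-a_k).
\end{equation}
Indeed, \eqref{eq:renew} gives $G(t)=c_1(m(t)-1)+\int_{[0,t]}(d-c_1\mu)(t-r)\,m(dr)$. Choose $T$ so that $|d-c_1\mu|\le\delta\mu$ on $[T,\infty)$. After division by $m(t)$, the part $r\le t-T$ of the integral is at most $\delta$ in absolute value, and the rest converges by (a). As $\delta$ is arbitrary, \eqref{eq:G} follows.

\medskip\noindent\textbf{Step 3: moment bounds.}
For $q>\lambda$, the sum $\Sigma_q=\sum_ue^{-qb_u}$ has all moments. The first is finite by \eqref{eq:gen}. Let $p\ge2$ be an integer, and let $\Sigma_{q,n}$ be the sum over $|u|\le n$. Expanding the $p$th power of $\Sigma_{q,n+1}=1+\sum_ke^{-q\sigma_k}\Sigma^{(k)}_{q,n}$ gives
\[\E\Sigma_{q,n+1}^p\le\hr(pq)\,\E\Sigma_{q,n}^p+\E(1+Y)^p\,\|\Sigma_q\|_{p-1}^p .\]
Since $\hr(pq)<1$, the claim follows by induction on $p$.

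For $1\le k\le\infty$ and $y\in\mathbb R$, put
\[\phi_k(y)=\ind\{\Delta_k\le y\}-\pr(\Delta_k\le y),\qquad V_k(y)=\sum_u\phi_k^{(u)}(y-b_u).\]
Fix $p>2$. For any $r>0$ we have $\|\phi_k(y)\|_p\le2\pr(\uD\le y)^{1/p}\le Ce^{ry}$. The variable $\Delta_\infty$ has density at most $f(1)$. So the events $\{\Delta_k\le y\}$ and $\{\Delta_\infty\le y\}$ differ with probability at most
\[\pr(|\Delta_\infty-\Delta_k|>k^{-1/3})+\pr(|\Delta_\infty-y|\le k^{-1/3})\le Ck^{-1/3}.\]
This probability is also at most $\pr(\uD\le y)$. Taking a geometric mean, we get $\|\phi_k(y)-\phi_\infty(y)\|_p\le Ck^{-1/(6p)}e^{ry}$ for any $r>0$.

Suppose $\phi$ is centered, depends on the clocks of one individual, and satisfies $\|\phi(y)\|_p\le Be^{ry}$ for all $y$, with $r>\lambda/2$. Then (F4), in the birth order filtration, gives
\[\E\Big|\sum_u\phi^{(u)}(y-b_u)\Big|^p\le CB^pe^{pry}\big(\E\Sigma_{pr}+\E\Sigma_{2r}^{p/2}\big).\]
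Use this with $r=2\lambda/3$ and $r=2\lambda$. With $v(y)=\min(e^{2\lambda y/3},e^{2\lambda y})$, we obtain
\begin{equation}\label{eq:V}
\|V_\infty(y)\|_p\le Cv(y),\qquad\|V_k(y)-V_\infty(y)\|_p\le Ck^{-1/(6p)}v(y).
\end{equation}

\noindent\textbf{Step 4: convergence.}
Let $M(t)=\sum_u(\xi^{(u)}-\mu)(t-b_u)=\sum_kV_k(t-a_k)$. Counting individuals through their parents gives $Z(t)=1+M(t)+\int_0^tZ(t-s)\mu(ds)$ for $t\ge0$. This renewal equation has the solution $Z(t)=m(t)+\int_{[0,t]}M(t-s)\,m(ds)$. Integrating over time,
\begin{align*}
\int_0^t(Z-m)(s)\,ds&=\int_0^tM(s)\,m(t-s)\,ds\\
&=\int_{\mathbb R}V_\infty(y)G(t-y)\,dy+\sum_k\int_{\mathbb R}(V_k-V_\infty)(y)\,m(t-a_k-y)\,dy .
\end{align*}
The interchanges are justified by the bound $\E|\phi_k(y)|\le Ce^{2\lambda y}$.

Divide by $m(t)$. By (a) and \eqref{eq:G}, each integrand converges as $t\to\infty$. Apply \eqref{eq:potter} with $1-1/(6p)<\theta/\lambda<1<q/\lambda<2$. Uniformly in $t$, the integrands are dominated by the terms of
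\[C\int_{\mathbb R}\Big(|V_\infty(y)|+\sum_ke^{-\theta a_k}|V_k(y)-V_\infty(y)|\Big)(e^{-\theta y}+e^{-qy})\,dy .\]
This variable lies in $\bL^p$, by \eqref{eq:V} and $e^{-\theta a_k}=k^{-\theta/\lambda+o(1)}$. Hence $m(t)^{-1}\int_0^tZ$ converges almost surely, and its supremum lies in $\bL^p$. Finally,
\[\delta^{-1}\int_{t-\delta}^tZ\le Z(t)\le\delta^{-1}\int_t^{t+\delta}Z\qquad(\delta>0).\]
Together with (a), this shows that $Z(t)/m(t)$ converges almost surely and that $Z^*\in\bL^p$. Dominated convergence gives $\E W=1$. \qed

\subsection{Proof of Theorem~\ref{thm:lag}}
For $t<\sigma_k$ we have $L(t)\le t<\sigma_k$. For $t\ge\sigma_k$ we have $Z(t)\ge Z^{(k)}(t-\sigma_k)$, so $L(t)\le\sigma_k+\oL^{(k)}$. Therefore
\begin{equation}\label{eq:U}
\oL\le E_1+U,\qquad U=\min\big(\oL^{(1)},\,E_2+\oL^{(2)}\big),
\end{equation}
where $E_1,E_2,\oL^{(1)},\oL^{(2)}$ are independent.

Fix $0<r<f(1)$, and let $C_T=\sup_{y\le T}e^{ry}\pr(\oL>y)<\infty$. Choose $y_0$ so large that $\delta=\pr(E_2+\oL^{(2)}>y_0)$ satisfies $\delta\,\E e^{rE_1}\le1/2$. For $z\le T$ we have $\pr(U>z)\le(e^{ry_0}+\delta C_T)e^{-rz}$. By \eqref{eq:U},
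\[C_T\le\E e^{rE_1}(e^{ry_0}+\delta C_T),\]
so $C_T$ is bounded in $T$. Thus the tail of $\oL^{(1)}$ decays at every exponential rate below $f(1)$, and the tail of $E_2+\oL^{(2)}$ decays at some positive rate. The tail of $U$ is their product, so $\E e^{f(1)U}<\infty$. Now \eqref{eq:U} gives $\pr(\oL>y)\le e^{-f(1)y}\,\E e^{f(1)U}$.

The process $Z(E_1+\cdot)$ is independent of $E_1$. Hence $L=E_1+\tilde L$, where $\tilde L\le U$ is finite and independent of $E_1$. So $L$ has no atoms, and
\[e^{f(1)y}\pr(L>y)=\E\min\big(e^{f(1)y},e^{f(1)\tilde L}\big)\uparrow\E e^{f(1)\tilde L}=:c_0\in(0,\infty).\]
Since $W=e^{-\lambda L}$, this is the constant $c_0$ of Section~\ref{sec:main}. \qed

\subsection{Counting individuals with large families}
For a real functional $X$ of the process, let
\[N_X(t)=\#\{u:b_u+X^{(u)}\le t\},\qquad N_X^*=\sup_{t\ge0}N_X(t)/m(t).\]

\begin{lemma}\label{lem:count}
Suppose Assumption~\ref{ass} holds, $Z^*\in\bL^p$ with $p>1$, and $\E e^{-qX}<\infty$ for some $q>\lambda$. Then $N_X(t)/m(t)\to W\,\E e^{-\lambda X}$ almost surely, and $N_X^*\in\bL^p$.
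\end{lemma}

\begin{proof}
We may assume $q<\lambda\min(p,2)$. Let $F$ be the distribution function of $X$, and put
\[\Lambda_n(t)=\sum_{|u|=n}F(t-b_u),\qquad\Lambda(t)=\sum_n\Lambda_n(t)=\int Z(t-x)\,F(dx).\]
By \eqref{eq:potter} and dominated convergence, $\Lambda(t)/m(t)\to W\E e^{-\lambda X}$, and $\Lambda(t)\le CZ^*m(t)$ for $t\ge0$.

Let $D_n(t)$ be the contribution of generation $n$ to $N_X(t)-\Lambda(t)$. Given the birth times in that generation, it is a sum of independent centered indicators. So (F4) gives
\[\E|D_n(t)|^p\le C\,\E\Lambda_n(t)+C\,\ind\{p>2\}\,\E\Lambda_n(t)^{p/2}.\]
For $t\ge0$, we have $\E\Lambda_n(t)\le Ce^{qt}\hr(q)^n$ by \eqref{eq:gen}, and $\E\Lambda_n(t)^p\le Cm(t)^p\le Ce^{pqt}$. If $p>2$, H\"older's inequality with $a=p/(2p-2)$ yields
\[\E\Lambda_n(t)^{p/2}\le(\E\Lambda_n(t))^a(\E\Lambda_n(t)^p)^{1-a}\le Ce^{pqt/2}\hr(q)^{an}.\]
As $\hr(q)<1$, summing over $n$ gives $\|N_X(t)-\Lambda(t)\|_p\le Ce^{qt/\min(p,2)}$. The rate here is less than $\lambda$. Hence, for every $\delta>0$,
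\[\sum_{j\ge0}\frac{|N_X(j\delta)-\Lambda(j\delta)|}{m(j\delta)}\in\bL^p .\]
Both claims follow, because $N_X$ is nondecreasing and $m(t+\delta)/m(t)\to e^{\lambda\delta}$.
\end{proof}

Call $(p,\theta)$ \emph{admissible} if $p>1$, $Z^*\in\bL^p$, the lower bound in \eqref{eq:potter} holds for $\theta$, and $p\theta>\lambda$. Admissible pairs exist by Theorem~\ref{thm:growth} and Lemma~\ref{lem:ass}(d). If $L(t)=-x<0$, then $Z(t)=m(t+x)\ge ce^{\theta x}m(t)$. So $e^{-\theta\uL}\le CZ^*$, and
\begin{equation}\label{eq:neg}
\E e^{-p\theta\uL}<\infty .
\end{equation}
Thus Lemma~\ref{lem:count} applies to both $X=\uL$ and $X=L$.

\section{Proofs: Root finding algorithms}\label{sec:root}

\subsection{Comparing centralities}
For distinct vertices $u,v$ of a tree, let $s(u|v)$ be the number of vertices whose path to $v$ contains $u$. By \cite[Lemma 13]{JL1},
\begin{equation}\label{eq:compare}
\Psi(u)\le\Psi(v)\iff s(u|v)\ge s(v|u).
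\end{equation}
Work in the embedding of Section~\ref{sec:embed}, under Assumption~\ref{ass}. For $u$ in either copy, let $S_u(t)=Z^{(u)}(t-b_u)$ be the size of its family, and let $\eta_u=b_u+L^{(u)}$. Then $S_u(t)/m(t)\to e^{-\lambda\eta_u}$. By the definition of the lag,
\begin{equation}\label{eq:finite}
S_u(t)\ge m(t-y)\ \text{ for some }t\ge y\quad\Longrightarrow\quad b_u+\uL^{(u)}\le y .
\end{equation}

\begin{lemma}\label{lem:pair}
Almost surely, for all $u\ne v$, the ratios $s(u|v)/m(t)$ and $s(v|u)/m(t)$ converge to different limits. Hence the order of $\Psi(u)$ and $\Psi(v)$ is eventually strict and constant.
\end{lemma}

\begin{proof}
We may assume that $v$ is not an ancestor of $u$. Then $s(v|u)=S_v(t)$, with normalized limit $e^{-\lambda b_v}W^{(v)}$. The set counted by $s(u|v)$ is either the family of $u$, or the complement of a family containing $v$. So its normalized size also converges. That limit and $b_v$ depend only on clocks outside the family of $v$. The variable $W^{(v)}$ is independent of those clocks and has no atoms.
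\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Part (b) follows from Theorem~\ref{thm:growth}(c) and Lemma~\ref{lem:ass}; note that $\E W^\alpha$ and $\E Y^\alpha$ are both finite when $\alpha\le1$. Moreover, if $\kappa<\infty$, there is an admissible pair with
\begin{equation}\label{eq:good}
p\theta\ge f(1).
\end{equation}
In case (A), take $\theta=\lambda$, with $p=\alpha$ if $\alpha>1$. In case (B), take $\theta=\lambda/2$ and $p$ large.

\medskip\noindent\textbf{Step 1: the competitors of the root.}
By \eqref{eq:compare}, a vertex $u$ in the family of $v_2$ has $\Psi(u)\le\Psi(v_1)$ if and only if $S_u(t)\ge Z'(t)$. If $u$ is in the family of a child $c$ of $v_1$ in the primed copy, the condition is
\begin{equation}\label{eq:own}
S_u(t)\ge Z(t)+Z'(t)-S_c(t),
\end{equation}
which implies $S_u(t)\ge Z(t)$. Now $Z'(t)=m(t-L'(t))$ and $Z(t)=m(t-L(t))$. By \eqref{eq:finite}, the vertices that ever satisfy $\Psi(u)\le\Psi(v_1)$ form a finite set, and
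\begin{equation}\label{eq:sup}
\sup_nR_n\le N_{\uL}(\oL')+N'_{\uL}(\oL).
\end{equation}
The last term counts $v_1$ itself. By Lemma~\ref{lem:pair}, $R_n$ converges to $R=1+Q+Q'$. Here $Q=N_L(L')$ almost surely, and $Q'$ counts the vertices that eventually satisfy \eqref{eq:own}.

If $u$ is counted by $Q'$, then $\eta_u<L$. Also, one of the first two children of $v_1$ in the primed copy differs from $c$, and its family is included in the right side of \eqref{eq:own}. So $\eta_u<\max(\eta_1',\eta_2')$. Finally, $Q\ge1$ forces $L<L'$, and $Q'\ge1$ forces $L'<L$. Thus $\{R>K\}$ is the disjoint union of $\{Q\ge K\}$ and $\{Q'\ge K\}$.

Let $\tau_K=\inf\{t:N_L(t)\ge K\}$ and $\bar F(y)=\pr(L>y)$. The two copies are independent and have the same law, so
\begin{equation}\label{eq:Q}
\pr(Q\ge K)=\E\bar F(\tau_K),\qquad\pr(Q'\ge K)\le\E\big[\bar F(\tau_K)\ind\{\tau_K<\max(\eta_1,\eta_2)\}\big].
\end{equation}

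\noindent\textbf{Step 2: the tail of $R$.}
Put $t_K=m^{-1}(K)$. Since $\E e^{-\lambda L}=\E W=1$, Lemma~\ref{lem:count} gives $N_L(t)/m(t)\to W=e^{-\lambda L}$. Hence $\tau_K-t_K\to L$ almost surely. By Theorem~\ref{thm:lag},
\begin{equation}\label{eq:pointwise}
e^{f(1)t_K}\bar F(\tau_K)\to c_0e^{-f(1)L}=c_0W^\alpha\quad\text{almost surely}.
\end{equation}
If $\kappa=\infty$, Fatou's lemma proves (a).

For an upper bound, let $(p,\theta)$ be admissible and let $\underline\tau_K=\inf\{t:N_{\uL}(t)\ge K\}\le\tau_K$. Then $m(t_K)=K\le N^*_{\uL}\,m(\underline\tau_K^+)$. By \eqref{eq:potter},
\begin{equation}\label{eq:dom}
e^{\theta(t_K-\underline\tau_K^+)}\le1+CN_{\uL}^*\in\bL^p .
\end{equation}
If $\kappa<\infty$, choose the pair to satisfy \eqref{eq:good}. Since $\bar F(y)\le Ce^{-f(1)y^+}$, the left side of \eqref{eq:pointwise} is at most $C(1+N^*_{\uL})^{f(1)/\theta}$, which is integrable. Apply dominated convergence in \eqref{eq:Q}, noting that $\tau_K\to\infty$. This gives
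\[e^{f(1)t_K}\pr(Q\ge K)\to\kappa,\qquad e^{f(1)t_K}\pr(Q'\ge K)\to0,\]
and proves (a).

\medskip\noindent\textbf{Step 3: the budgets.}
By (a), $K_\Psi(\eps)=\min\{K:\pr(R>K)\le\eps\}$. Suppose $\kappa<\infty$, and fix $\delta>0$. For small $\eps$, part (a) places this number between the two values
\[\big\lceil m\big(f(1)^{-1}\log(\kappa/\eps)\pm\delta\big)\big\rceil .\]
The formulas for $K_\Psi$ in (c) now follow from Theorem~\ref{thm:growth}(a). If $\kappa=\infty$, we are in case (A), so $K^\alpha\pr(R>K)\to\infty$. This gives the first claim of (d).

Finally, let $r=\min(f(1),p\theta)$. By \eqref{eq:sup}, Theorem~\ref{thm:lag} and \eqref{eq:dom},
\[\pr\big(\sup_nR_n>2K\big)\le2\pr(\oL'\ge\underline\tau_K)\le C\,\E e^{-r\underline\tau_K^+}\le Ce^{-rt_K}.\]
If $\kappa<\infty$, we can take $r=f(1)$. As $K_\Psi\le K_\Psi^*$, this completes (c). In (d) we have $p<\alpha$, and $\theta=\lambda$ gives the bound $CK^{-p}$. \qed

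\subsection{Proof of Theorem~\ref{thm:lower}}
Let $J$ be the first $n$ at which $\cT_f(n)$ has at least $2K$ leaves. Let $\mathcal A$ be the event that $J<\infty$ and $v_1$ is a leaf of $\cT_f(J)$. While there are fewer than $2K$ leaves, the degrees are bounded, so the embedding cannot explode. If the first clock of $v_1$ exceeds the sum of the first $2K$ clocks of $v_2$, then $\mathcal A$ occurs. Hence $\pr(\mathcal A)\ge\E e^{-f(1)\sigma_{2K}}=w_{2K}(f(1))$.

Condition on $\cT_f(J)$, with $J\le n$. The trees that grow on its leaves by step $n$ are exchangeable. The centrality of each such leaf in $\cT_f(n)$ depends only on $n$ and on its own tree. So these leaves appear in the ranking in uniformly random order. Therefore $\pr(R_n>K)\ge\frac12\pr(\mathcal A,J\le n)$, and we let $n\to\infty$. \qed

\subsection{Proof of Corollary~\ref{cor}}
In (a) and (b), the total birth rate is $\lambda(Z-1+\alpha)$, where $\lambda=\alpha=1$ in (a) and $\lambda=2+a$ in (b). So $Z-1$ is a linear birth process with immigration, and $e^{-\lambda t}Z(t)$ converges to a Gamma variable with shape $\alpha$ and scale $1$. This gives $m(t)\sim\alpha e^{\lambda t}$ and $\kappa=\Gamma(2\alpha)/(\Gamma(\alpha)\Gamma(\alpha+1))$.

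In (c), the function $k^\gamma$ lies between $1$ and its tangent line at $k=2$. These two functions have rates $1$ and $2^\gamma$, and $\hr$ is strictly increasing in $f$.

In (d), case (B) holds with $\lambda=1$, and $a_k=\log k+b\log\log k+O(1)$. By \eqref{eq:mu}, $\mu(t)\asymp e^tt^{-b}$ for $t\ge1$. As $d\mu/dt\asymp1+\mu$, the measure $\nu(dt)=e^{-t}\mu(dt)$ has density at most $C(1+t)^{-b}$. In a sum of $n$ terms equal to $t$, some term is at least $t/n$. So $\nu^{*n}$ has density at most $Cn^{1+b}\hr(1)^{n-1}(1+t)^{-b}$. Since $m(dt)=e^t\sum_{n\ge0}\nu^{*n}(dt)$ and $m\ge\mu$, we get $m(t)\asymp e^tt^{-b}$. Now apply Theorem~\ref{thm:main}(c).

In (e), a finite limit is covered by Lemma~\ref{lem:ass}(c) and Theorem~\ref{thm:main}, because $\log m(t)\sim\lambda t$. If the limit is infinite, then $w_k(\theta)=k^{-o(1)}$ for every $\theta$. So $\lambda=\infty$, and Theorem~\ref{thm:lower} gives the claim. \qed

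\subsection{Proof of Theorem~\ref{thm:counter}}
For (a), take $n_1$ large and $n_{j+1}\ge e^{3n_j}$. Let $f(1)=4$, let $f(k)=4k$ for $n_j<k\le e^{2n_j}$, and let $f(k)=1$ otherwise. On the $j$th linear stretch,
\[w_k(\theta)=(1+\theta)^{-n_j(1+o(1))}k^{-\theta/4},\]
and between stretches $w_k(\theta)$ decays geometrically. For $\theta\in[1.95,2.1]$, the terms $n_j<k\le n_{j+1}$ therefore contribute
\[\exp\big(n_j[2-\theta/2-\log(1+\theta)+o(1)]\big)\le e^{-n_j/20}\]
to $\hr(\theta)$. Without the stretches we would have $\hr(\theta)=4(1+\theta)/(\theta(4+\theta))$, which equals $1$ at $\theta=2$. So for large $n_1$, (H1) and (H2) hold, and $\lambda/f(1)<2.1/4=0.525$. For $K=\lfloor e^{2n_j}/2\rfloor$, however,
\[w_{2K}(4)=K^{-1-\frac12\log5+o(1)}.\]
Since $1+\frac12\log5<1.81$, Theorem~\ref{thm:lower} shows that the upper limit in (a) is at least $1/1.81>0.55$.

For (b), we insert linear stretches on which one vertex, far from the root, overtakes the rest of the tree. Let $\mathcal G$ be the class of nondecreasing, eventually constant $g$ with $g(1)=1$, $g(k)\le5k$, and rate $\lambda<2$.

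\begin{lemma}\label{lem:burst}
There is an absolute constant $\eps_0>0$ with the following property. For every $g\in\mathcal G$, every $K$, and all large $n$, there are $N\ge n$ and $f\in\mathcal G$ such that $f=g$ on $\{1,\dots,n\}$ and $\pr(R_N>K)\ge\eps_0$ in the model driven by $f$.
\end{lemma}

Assume the lemma. Start from $g_0\equiv1$, and obtain $g_j$ and $N_j$ from $g_{j-1}$ by applying it with $K=j$ and $n>N_{j-1}$. The pointwise limit $f$ agrees with $g_j$ up to $N_j$. So $\pr(R_{N_j}>j)\ge\eps_0$ for all $j$ in the model driven by $f$, which proves (b).

\begin{proof}[Proof of Lemma~\ref{lem:burst}]
Unmarked quantities refer to $g$, which satisfies (A) with $1\le\lambda<2$. Let $g_\infty$ be its final value, so that $w_n(\theta)\asymp(1+\theta/g_\infty)^{-n}$ for fixed $\theta$. All limits are as $n\to\infty$.

\medskip\noindent\textbf{Step 1: choice of $f$.}
The lag $L$ is integrable, by \eqref{eq:neg} and Theorem~\ref{thm:lag}. By \eqref{eq:anti}, $L\le\sigma_2+\min(L^{(1)},L^{(2)})$. Taking expectations gives
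\[\E|L^{(1)}-L^{(2)}|\le2\E\sigma_2\le4 .\]
So $L$ lies in some fixed interval of length $80$ with probability at least $0.9$. Put $W_0=\lim_{t\to\infty}e^{-\lambda t}Z(t)$ and $A_0=3e^{160}$. Then there is $x_0=x_0(g)>0$ such that
\[\Omega=\{3\le W_0/x_0\le A_0\}\quad\text{has probability at least }0.9 .\]
Define $s_0,s_1,N$ by
\[x_0e^{\lambda s_0}w_n(\lambda)=1,\qquad e^{(5-\lambda)s_1}w_n(\lambda)=1,\qquad N=\lceil ne^{5s_1}\rceil .\]
Let $f(k)=g(k)$ for $k\le n$, and $f(k)=5\min(k,N)$ for $k>n$. Fix $\theta\in(\lambda,2)$. The terms $k>n$ of $\hr_f(\theta)$ sum to at most
\[Cw_n(\theta)N(N/n)^{-\theta/5}\le Cn\,w_n(\theta)/w_n(\lambda)\to0 .\]
As $\hr(\theta)<1$, we get $f\in\mathcal G$ for large $n$. Comparing the first factors in \eqref{eq:rho} gives $\hr_f(5)\le\frac12\hr_f(2)\le\frac12$. By \eqref{eq:gen},
\begin{equation}\label{eq:mf}
\int_0^\infty5e^{-5t}m_f(t)\,dt\le2 .
\end{equation}

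\noindent\textbf{Step 2: reaching the linear stretch.}
Couple the processes driven by $f$ and $g$ by sharing the first $n$ clocks of every individual. Say that $u$ \emph{ignites} at time $I_u=b_u+\sigma_n^{(u)}$ of the $g$-process. Call $u$ \emph{ordinary} if all its letters are at most $n$. Ordinary individuals are born, and have their $n$th child, at the same times in both processes. The first individual to ignite is ordinary.

In the birth order filtration, the compensator of $\sum_u\ind\{I_u\le t\}$ is
\[\Lambda(t)=\int Z(t-y)\,\pr(\sigma_n\in dy).\]
The probability measure $e^{-\lambda y}\pr(\sigma_n\in dy)/w_n(\lambda)$ is the law of a sum of independent exponential variables with rates $g(k)+\lambda$, $k\le n$. It concentrates at $n/(g_\infty+\lambda)+o(n)$, whereas
\[s_0/n\to\lambda^{-1}\log(1+\lambda/g_\infty)>1/(g_\infty+\lambda).\]
Hence, almost surely, for every real $x$,
\begin{equation}\label{eq:Lam}
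\Lambda(s_0+x)\to e^{\lambda x}W_0/x_0,\qquad\Lambda(s_0+x)\le e^{\lambda x}\sup_te^{-\lambda t}Z(t)/x_0 .
\end{equation}
For adapted indicators $\chi_i$ with conditional means $p_i<1$, the product $\prod_i(1-\chi_i)/(1-p_i)$ is a nonnegative martingale. So the probability that nobody ignites by time $s_0$ while $\Lambda(s_0)\ge2$ is at most $e^{-2}$. By \eqref{eq:Lam},
\begin{equation}\label{eq:ignite}
\pr\big(\Omega,\ \min_uI_u>s_0\big)\le e^{-2}+o(1).
\end{equation}
Now let $\theta=\lambda/2$. The expected number of $u$ with $|u|<K$ and $I_u\le s_0$ is at most $e^{\theta s_0}w_n(\theta)\sum_{j<K}\hr(\theta)^j$. This tends to zero, because $\theta^{-1}\log(1+\theta/g_\infty)$ is strictly decreasing in $\theta$.

\medskip\noindent\textbf{Step 3: an upper bound on the population.}
Put $t_*=s_0+s_1$. We claim that, for each fixed $x>0$,
\begin{equation}\label{eq:small}
\pr\big(\Omega,\ Z_f(t_*-2x)>2e^{-x}N\big)\le(2A_0+4)e^{-x}+o(1).
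\end{equation}
Let $\psi(t)=\min(1,e^{-5(t-s_0+x)})$. By \eqref{eq:Lam}, the compensator of $\sum_u\psi(I_u)$ satisfies
\[\int_0^\infty5e^{-5y}\Lambda(s_0-x+y)\,dy\to\frac5{5-\lambda}\,e^{-\lambda x}\frac{W_0}{x_0},\]
and this limit is less than $2A_0e^{-x}$ on $\Omega$. Stop the sum just before its compensator exceeds $2A_0e^{-x}$, and apply Markov's inequality. This gives
\[\pr\Big(\Omega,\ \sum_u\psi(I_u)\ge1\Big)\le2A_0e^{-x}+o(1).\]

Condition on the first $n$ clocks of all ordinary individuals, and suppose that the sum of $\psi(I_u)$ over ordinary $u$ is less than $1$. In the $f$-process, an ordinary $u$ has children at expected rate at most $5(n+1)e^{5y}$ at time $I_u+y$, for $y\ge0$. By \eqref{eq:mf}, the families of these later children have expected total size at most $2(n+1)e^{5(t-I_u)}$ at time $t$. So the expected number of non-ordinary individuals at time $t_*-2x$ is at most
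\[2(n+1)e^{5s_1}e^{-5x}\le4Ne^{-5x}.\]
Their number therefore exceeds $e^{-x}N$ with conditional probability at most $4e^{-4x}$. The ordinary individuals number at most $Z(t_*)$. This is of order $e^{\lambda t_*}=e^{5s_1}/x_0=o(N)$ in probability, which proves \eqref{eq:small}.

\medskip\noindent\textbf{Step 4: conclusion.}
Fix $x$ with $(2A_0+4)e^{-x}\le0.1$, and put $\delta=e^{-10x-1}$. For $n\le k\le N$, the first individual to ignite needs a further time $\frac15\log(k/n)+o(1)$, in probability, to reach $k$ children in the $f$-process. Indeed, this time has variance $O(1/n)$. Combine this with Step 2 and \eqref{eq:small}. With probability at least $0.9-e^{-2}-0.1-o(1)\ge1/2$, the copy started from $v_2$ has the following properties:
\begin{itemize}
\item its size is at most $N/4$ at time $t_*-2x$, and at least $N$ at time $t_*+1$;
\item at time $t_*-2x$, some individual of generation at least $K$ has at least $\delta N$ children.
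\end{itemize}
Next fix $y\ge x$ with $2e^{-y}\le\delta$. By \eqref{eq:small}, $\pr(Z_f(t_*-2y)\le\delta N)\ge1/2$ for large $n$. The first clock of $v_1$ exceeds $2y+1$ with probability $e^{-2y-1}$. By lack of memory, the copy started from $v_1$ has size at most $\delta N$ at time $t_*+1$ with probability at least $e^{-2y-1}/2$.

When both events occur, the whole tree reaches size $N$ during $(t_*-2x,\,t_*+1]$. At that moment, every vertex on the path from $v_2$ to the individual found above has a larger family than $v_1$. By \eqref{eq:compare}, $R_N>K$. The constants $x$ and $y$ are absolute, so we may take $\eps_0=e^{-2y-1}/4$.
\end{proof}

\section{Proofs: Persistence}\label{sec:pers}

\begin{proof}[Proof of Theorem~\ref{thm:pers}]
Let $n(t)=Z(t)+Z'(t)$. The complement of a family is connected, so every vertex $u$ satisfies
\[\min\big(S_u(t),\,n(t)-S_u(t)\big)\le n(t)-\Psi(u)\le S_u(t).\]
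Let $u_1,\dots,u_K$ be the first $K$ children of $v_2$. The ratios $S_{u_i}(t)/m(t)$ and $Z'(t)/m(t)$ have positive limits. So there is a finite random $y$ such that $n(t)-\Psi(u_i)\ge m(t-y)$ for all $i\le K$ and all large $t$.

A vertex $u$ among the top $K$ at such a time has $\Psi(u)\le\max_i\Psi(u_i)$, and hence $S_u(t)\ge m(t-y)$. By \eqref{eq:finite}, it belongs to the set $\{u:b_u+\uL^{(u)}\le y\}$, taken over both copies. This set does not depend on $t$, and it is finite by Lemma~\ref{lem:count}. By Lemma~\ref{lem:pair}, the order of its members is eventually strict and constant.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFKLT} L. Addario-Berry, C. Fontaine, R. Khanfir, L.-R. Langevin and S. T\^etu. Optimal root recovery for uniform attachment trees and $d$-regular growing trees. arXiv:2411.18614.
\bibitem{AIPR} G. Alsmeyer, A. Iksanov, S. Polotsky and U. R\"osler. Exponential rate of $L_p$-convergence of intrinsic martingales in supercritical branching random walks. \emph{Theory Stoch. Process.} 15 (2009). arXiv:0903.3935.
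\bibitem{BB} S. Banerjee and S. Bhamidi. Root finding algorithms and persistence of Jordan centrality in growing random trees. \emph{Ann. Appl. Probab.} 32 (2022). arXiv:2006.15609.
\bibitem{BH} S. Banerjee and X. Huang. Degree centrality and root finding in growing random networks. \emph{Electron. J. Probab.} 28 (2023). arXiv:2105.14087.
\bibitem{BDL} S. Bubeck, L. Devroye and G. Lugosi. Finding Adam in random growing trees. \emph{Random Structures Algorithms} 50 (2017), 158--172.
\bibitem{Burk} D. L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.} 1 (1973), 19--42.
\bibitem{CDL} R. Coll Josifov, L. Devroye and G. Lugosi. A study of centrality measures in random recursive trees. arXiv:2603.19493.
\bibitem{Eve} A. Contat, N. Curien, P. Lacroix, E. Lasalle and V. Rivoirard. Eve, Adam and the preferential attachment tree. \emph{Probab. Theory Related Fields} 190 (2024). arXiv:2303.04752.
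\bibitem{DH} F. M. Dekking and B. Host. Limit distributions for minimal displacement of branching random walks. \emph{Probab. Theory Related Fields} 90 (1991), 403--426.
\bibitem{Deny} J. Deny. Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{S\'eminaire Brelot--Choquet--Deny, Th\'eorie du potentiel} 4 (1959--60).
\bibitem{Iyer} T. Iyer. A counter-example to persistence in generalised preferential attachment trees. arXiv:2604.15007.
\bibitem{JL1} V. Jog and P.-L. Loh. Analysis of centrality in sublinear preferential attachment trees via the Crump--Mode--Jagers branching process. \emph{IEEE Trans. Network Sci. Eng.} 4 (2017). arXiv:1601.06448.
\bibitem{JL2} V. Jog and P.-L. Loh. Persistence of centrality in random growing trees. \emph{Random Structures Algorithms} 52 (2018). arXiv:1511.01975.
\bibitem{LR} K.-S. Lau and C. R. Rao. Integrated Cauchy functional equation and characterizations of the exponential law. \emph{Sankhy\=a Ser. A} 44 (1982), 72--90.
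\bibitem{Liu} Q. Liu. Asymptotic properties and absolute continuity of laws stable by random weighted mean. \emph{Stochastic Process. Appl.} 95 (2001), 83--107.
\bibitem{Nerman} O. Nerman. On the convergence of supercritical general (C-M-J) branching processes. \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981), 365--395.
\bibitem{RTV} A. Rudas, B. T\'oth and B. Valk\'o. Random trees and general branching processes. \emph{Random Structures Algorithms} 31 (2007), 186--202.
\end{thebibliography}

\end{document}
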